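\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Rank}{rank}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\sig}{sig}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Hamburger moment problem with arbitrary gaps]{The truncated Hamburger moment problem with an arbitrary set of gaps}
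\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 44A60, 47A57; Secondary 15A69, 15A83, 14P10.}
\keywords{Hamburger moment problem, missing moments, Hankel completion, hyperdeterminant, monomial curve}

\begin{abstract}
We solve the truncated Hamburger moment problem of degree $2k$ for every set of missing moments and all data. A representing measure exists precisely when a tensor built from the partial Hankel matrix has no negative eigenvalue, where eigenvalues are defined by Cayley's hyperdeterminant. Equivalently, two explicit matrices have the same signature. This solves the bivariate truncated moment problem on all irreducible curves $y^a=x^b$. For the two triples of gaps left open by Zalar, which correspond to $y=x^4$ and $y^3=x^4$, we reduce the problem to one univariate polynomial of degree at most eight. Finally, we show that the degree of the general criterion is optimal up to a constant in the exponent. The least possible degree is $(2k/g)^{\Theta(g)}$ for the worst set of $g$ gaps, $2\le g\le k$, and $n\,2^{\Theta(d^2)}$ for moments of degree $2n\ge 2d$ on $y=x^d$.
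\end{abstract}

\maketitle

\section{Introduction}

Let $k\in\NN$, $G\subseteq\{1,\dots,2k\}$ and $A=\{0,\dots,2k\}\setminus G$. For real numbers $\beta=(\beta_a)_{a\in A}$, the \textbf{truncated Hamburger moment problem (THMP) of degree $2k$ with gaps $G$} is to decide whether some positive Borel measure $\mu$ on $\RR$ satisfies
\[
\beta_a=\int x^a\,d\mu\qquad(a\in A).
\]
Such a $\mu$ is a \textbf{representing measure}; the zero measure is allowed. Since $2k$ may be a gap, every finite index set containing $0$ occurs in this way. The substitution $(x,y)=(t^a,t^b)$ turns the bivariate truncated moment problem (TMP) on an irreducible curve $y^a=x^b$ into a problem of this kind.

One wants a \textbf{concrete solution}, that is, a test on the given moments which needs only linear algebra and the solution of algebraic equations (cf.\ \cite{FZ}). The closest earlier results are the following.
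\begin{enumerate}
\item For $G=\emptyset$ the solution is due to Curto and Fialkow \cite{CF91}.
\item Zalar \cite{Zal21} solved the four cases $G=\{2k-1\}$, $\{2k-2,2k-1\}$, $\{1\}$ and $\{1,2\}$. They settle the TMP on $y=x^3$, first solved in \cite{Fia11}, and on $y^2=x^3$. They apply to $y=x^4$ and $y^3=x^4$ only if one extra moment is supplied. Removing that moment leads to $G=\{2k-5,2k-2,2k-1\}$ and $G=\{1,2,5\}$, which are posed as open problems in \cite{Zal21}.
\item For curves $y=q(x)$, solvability is equivalent to the feasibility of a linear matrix inequality, and to the existence of a positive extension of the moment matrix \cite{Zal22}. The monomial curves for which positive extensions suffice are classified in \cite{NZZ}. Fialkow and Zalar \cite{FZ} characterize the pure case on $y=x^d$ by the existence of a suitable Hankel completion. These conditions still involve unknown moments, and it is noted in \cite{FZ} that the preceding literature gives no concrete solution for $d\ge4$. (A sequel, which we have not seen, is announced there.)
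\item For sparse moments on a half-line or its subintervals there are criteria based on Chebyshev systems \cite{dD} and semidefinite representations \cite{AS}.
\end{enumerate}

Our main result, Theorem \ref{thm:main}, covers every $G$. Its simplest form is the following. Write $G\cup\{2k+1\}=\{m_1,\dots,m_h\}$, take $R>0$ and put $\beta_{2k+2}=R$. Let $H_0$ be the Hankel matrix of size $k+2$ obtained by setting all $\beta_{m_i}=-R$. For $j\ge1$ let $H_j$ be obtained by setting $\beta_{m_j}=R$ and the other $\beta_{m_i}=0$. For positive definite Hermitian matrices $N_0,\dots,N_h$ put
\[
\chi(\lambda)=\Det(H_0-\lambda N_0,\dots,H_h-\lambda N_h),
\]
where $\Det$ is the hyperdeterminant.
\begin{quote}\itshape
If $\beta$ has a representing measure, then $\chi$ has no negative root for all large $R$ and generic $N_j$. If it has none, then $\chi$ has a negative root for all $R$ and all $N_j$.
\end{quote}
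Treating $R$ and the $N_j$ as indeterminates removes all choices and leaves an equality of two signatures. We complement this theorem in two directions.
\begin{enumerate}
\item For the two open triples of \cite{Zal21} we give much smaller tests, based on a polynomial of degree at most eight (Theorems \ref{thm:top} and \ref{thm:bottom}). They solve the TMP on $y=x^4$ and $y^3=x^4$ with no extra moment and no purity assumption.
\item The general criterion is large, but every polynomial criterion has to be. Theorem \ref{thm:degree} shows that its degree is optimal up to a constant in the exponent, both for the worst set of $g$ gaps and for the curves $y=x^d$. We do not determine the best constants.
\end{enumerate}

Quantifier elimination shows that some polynomial criterion exists for each $G$, and there are general exact algorithms for linear matrix inequalities \cite{PK97,HNS16}. The contribution here is one closed formula for all $G$, together with matching lower bounds. Several ingredients are known. Adding two degrees comes from the truncated Riesz--Haviland theorem \cite{CF08}. Gaps appear as quadratic constraints on a sum of two squares in \cite{FZ}. Discriminants are used to locate the boundary of a positivity condition in \cite{Nie12}. The lower bounds use algebraic boundaries of convex hulls, as in \cite{RS,Sin}, and a degeneration in the spirit of Viro's patchworking.

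\subsection{Reader's guide}
Section \ref{S2} collects facts on Hankel matrices and hyperdeterminants. Section \ref{S3} contains the solution for arbitrary gaps and its application to curves. Section \ref{S4}, which does not use hyperdeterminants, treats the two triples of gaps. The degree bounds are proved in Section \ref{S5}.

\section{Preliminaries}\label{S2}

We abbreviate positive semidefinite ($\succeq0$) to psd and positive definite ($\succ0$) to pd. The column space of a matrix $B$ is $\cC(B)$, and $B^+$ is its Moore--Penrose inverse. Products involving an empty block are zero.

\subsection{Generalized Schur complements}

\begin{theorem}[\cite{Alb69}]\label{thm:albert}
A real symmetric matrix $H=\left(\begin{smallmatrix}B&C\\C^T&W\end{smallmatrix}\right)$ is psd if and only if
\begin{equation}\label{eq:range}
B\succeq0,\qquad \cC(C)\subseteq\cC(B),
\end{equation}
and $S:=W-C^TB^+C\succeq0$.
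\end{theorem}

Applying the theorem to $H-(0\oplus S)$ shows that \eqref{eq:range} alone implies
\begin{equation}\label{eq:dominate}
H\succeq 0\oplus S.
\end{equation}

\subsection{Hankel matrices}
For $\gamma=(\gamma_0,\dots,\gamma_{2n})$ let $H_\gamma=(\gamma_{i+j})_{i,j=0}^n$, and let $L_\gamma$ be the linear functional with $L_\gamma(x^i)=\gamma_i$. We identify a complex polynomial $f$ of degree at most $n$ with its coefficient vector, and write $\bar f$ for the polynomial with conjugate coefficients. Then $f^*H_\gamma f=L_\gamma(f\bar f)$.

\begin{theorem}[{\cite{CF91}, \cite[Chapter 9]{Sch17}}]\label{thm:CF}
Suppose that $H_\gamma\succeq0$.
\begin{enumerate}
\item\label{CF1} Some measure with at most $n$ atoms has the moments $\gamma_0,\dots,\gamma_{2n-1}$ and has $2n$-th moment at most $\gamma_{2n}$. In particular, $|\gamma_i|\le\gamma_0+\gamma_{2n}$ for all $i$.
\item\label{CF2} If $H_\gamma\succ0$, then for each real $\gamma_{2n+1}$ exactly one measure with at most $n+1$ atoms represents $(\gamma_0,\dots,\gamma_{2n+1})$. Its atoms are the zeros of $x^{n+1}-\sum_{i=1}^{n+1}\varphi_ix^{n+1-i}$, where
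$(\varphi_{n+1},\dots,\varphi_1)^T=H_\gamma^{-1}(\gamma_{n+1},\dots,\gamma_{2n+1})^T$.
\item\label{CF3} If $H_\gamma$ is singular, then $\gamma$ has a representing measure if and only if deleting the last row and column of $H_\gamma$ preserves the rank. The measure is then unique and has $\Rank H_\gamma$ atoms.
\end{enumerate}
\end{theorem}

We also use Richter's theorem \cite[Theorem 1.24]{Sch17}: if finitely many moments have a representing measure, then they have a finitely atomic one.

\subsection{Hyperdeterminants}
Fix integers $1\le h\le2\nu$. A \textbf{tensor} is a tuple $\cM=(M_0,\dots,M_h)$ of complex square matrices of size $\nu+1$, called its slices. Put $M(c)=\sum_jc_jM_j$. The tensor is \textbf{degenerate} at a triple of nonzero vectors $(c,v,u)$ if
\[
M(c)u=0,\qquad v^TM(c)=0,\qquad v^TM_ju=0\quad(0\le j\le h).
\]

\begin{theorem}[{\cite[Chapter 1, Theorem 1.1; Chapter 14, Theorems 1.3 and 2.4]{GKZ94}}]\label{thm:GKZ}
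The degenerate tensors form the zero set of a homogeneous polynomial $\Det$, the \textbf{hyperdeterminant}, which has integer coefficients and is irreducible over $\CC$. At a smooth point of this hypersurface the vectors $c,v,u$ are unique up to scalars. The degree $D$ of $\Det$ is the coefficient of $x^hy^\nu z^\nu$ in $(1-xy-xz-yz-2xyz)^{-2}$.
\end{theorem}

The hyperdeterminant is the determinant of an explicit complex, so it can be computed as a quotient of products of ordinary determinants \cite[Chapters 2 and 14]{GKZ94}. The coefficient of $x^h$ in the series above is $(h+1)(y+z+2yz)^h(1-yz)^{-h-2}$, whence
\begin{equation}\label{eq:D}
D\le(h+1)\,4^h\binom{\nu+h+1}{h+1}.
\end{equation}

\subsection{Eigenvalues of Hermitian tensors}
A tensor is \textbf{Hermitian} if all slices are Hermitian, and \textbf{positive} if they are moreover pd. Hermitian tensors are a real form of the space of all tensors, so positive tensors are Zariski dense in that space. \emph{Generic} means outside the zero set of a nonzero polynomial.

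Transposing all slices preserves degeneracy, so it multiplies $\Det$ by a fixed sign. Hence, after multiplying $\Det$ by $\sqrt{-1}$ if necessary, we may assume that it is real on Hermitian tensors.

Let $\cS$ be Hermitian and $\cN$ positive. The \textbf{$\cN$-eigenvalues} of $\cS$ are the numbers $\lambda\in\CC$ with $\Det(\cS-\lambda\cN)=0$. They need not be real. A Hermitian tensor $\cM$ is \textbf{isotropic} if there is $u\ne0$ with $u^*M_ju=0$ for all $j$.

\begin{lemma}\label{lem:eig}
Let $\cS$ be a Hermitian tensor.
\begin{enumerate}
\item\label{eig1} Suppose that some convex combination of its slices is psd. Then $\cS$ has no negative $\cN$-eigenvalue for generic positive $\cN$, and no simple negative $\cN$-eigenvalue for any positive $\cN$.
\item\label{eig2} Suppose that all Hermitian tensors near $\cS$ are isotropic. Then $\cS$ has a negative $\cN$-eigenvalue for every positive $\cN$.
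\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{eig1} Let $\lambda<0$ be an eigenvalue, and let $\cM=\cS-\lambda\cN$ be degenerate at $(c,v,u)$. Taking conjugate transposes shows that $\cM$ is also degenerate at $(\bar c,\bar u,\bar v)$. If $\cM$ were a smooth point of $\{\Det=0\}$, then $v$ would be a multiple of $\bar u$, and $\cM$ would be isotropic. This is impossible, because a convex combination of the slices of $\cM$ is pd.

So $\cM$ lies in the singular locus $X$ of the hypersurface, and $\lambda$ is not a simple root. As $\Det$ is irreducible, $X$ has codimension at least two in the space of tensors. Therefore the set $\{t(\cM'-\cS):t\in\CC,\ \cM'\in X\}$, to which $\cN$ belongs, lies in a hypersurface.

\eqref{eig2} Consider the set of $t\ge0$ for which $\cS+t\cN$ is isotropic. It is closed by compactness of the unit sphere, it is bounded since $N_0\succ0$, and it contains all small $t$. Let $t_*>0$ be its maximum, and let $u$ be an isotropic vector of $\cM=\cS+t_*\cN$.

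The real map $w\mapsto(w^*M_jw)_{j=0}^h$ is not a submersion at $u$, since otherwise the implicit function theorem would give isotropic vectors for some $t>t_*$. Hence there is a real $c\ne0$ with $\operatorname{Re}(w^*M(c)u)=0$ for all $w$, that is, $M(c)u=0$. Thus $\cM$ is degenerate at $(c,\bar u,u)$, and $-t_*$ is an eigenvalue.
\end{proof}

\section{Truncated Hamburger moment problem of degree $2k$ with arbitrary gaps}\label{S3}

\subsection{The tensor of a sequence with gaps}
Let $\beta$ be a sequence of degree $2k$ with gaps $G$, and write $G\cup\{2k+1\}=\{m_1,\dots,m_h\}$. For $\xi\in\RR^h$ and $R\in\RR$ put
\[
H(\xi,R)=(\beta_{i+j})_{i,j=0}^{k+1},\qquad\text{where}\quad\beta_{m_i}=\xi_i,\quad\beta_{2k+2}=R.
\]
Choose any set $I$ of rows that contain none of the $\xi_i$, and let $J$ be the set of remaining rows. Note that $k,k+1\in J$. The choice $I=\emptyset$ is always allowed; a larger $I$ only makes the tensor smaller. With the rows and columns in $I$ listed first, write
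\[
H(\xi,R)=\begin{pmatrix}B&C\\C^T&W(\xi,R)\end{pmatrix},\qquad S(\xi,R)=W(\xi,R)-C^TB^+C.
\]
Here $B$ and $C$ depend only on $\beta$. The last diagonal entry of $S(\xi,R)$ has the form $R-R_0$. If $I=\emptyset$, then $S=H$, $R_0=0$, and \eqref{eq:range} is vacuous.

Let $e_1,\dots,e_h$ be the standard basis of $\RR^h$ and $e_0=-(e_1+\dots+e_h)$. Define
\[
\cS_R=(S_0,\dots,S_h),\qquad S_j=S(Re_j,R).
\]
The slices have size $\nu+1=|J|$. Each $\xi_i$ is the first or the last entry of a row of $(\beta_{i+j})$ belonging to $J\setminus\{k+1\}$. Hence $h\le2\nu$, and the hyperdeterminant is defined.

For a formulation without choices, let $Z_0,\dots,Z_h$ be complex matrices of size $\nu+1$. Regard $R$ and the real and imaginary parts of the entries of the $Z_j$ as indeterminates, and write
\[
\Det(S_0-\lambda Z_0Z_0^*,\dots,S_h-\lambda Z_hZ_h^*)=\sum_{i=0}^Da_i\lambda^{D-i}=a_0\prod_{i=1}^D(\lambda-\lambda_i).
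\]
The coefficient $a_0$ is a nonzero polynomial in $Z$. By Newton's identities, $\sigma_l:=\sum_i(a_0^2\lambda_i)^l$ is a polynomial in $a_0,\dots,a_D$. Put
\[
\Sigma_1=(\sigma_{i+j+1})_{i,j=0}^{D-1},\qquad\Sigma_2=(\sigma_{i+j+2})_{i,j=0}^{D-1}.
\]
We order the field $\RR(R,Z)$ by giving each polynomial the sign of its lexicographically leading coefficient, with $R$ as the first variable. Let $\sig$ denote the signature in this ordered field. By Descartes' rule, $\sig\Sigma_e$ is the number of sign changes in the coefficients of $\det(X\cdot\mathrm{Id}-\Sigma_e)$, as a polynomial in $X$, minus the corresponding number for $\det(X\cdot\mathrm{Id}+\Sigma_e)$. For $I=\emptyset$ it is therefore determined by the signs of finitely many explicit polynomials in $\beta$.

\subsection{The solution}

\begin{theorem}\label{thm:main}
Let $k\in\NN$, let $G\subseteq\{1,\dots,2k\}$ be arbitrary, and let $\beta$ be a real sequence of degree $2k$ with gaps $G$. In the notation above, the following are equivalent.
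\begin{enumerate}
\item\label{m1} $\beta$ has a representing measure.
\item\label{m2} \eqref{eq:range} holds, and for every sufficiently large $R$ the tensor $\cS_R$ has no negative $\cN$-eigenvalue for generic positive $\cN$.
\item\label{m3} \eqref{eq:range} holds, and $\cS_R$ has no negative $\cN$-eigenvalue for some $R>R_0$ and some positive $\cN$.
\item\label{m4} \eqref{eq:range} holds, and $\sig\Sigma_1=\sig\Sigma_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
$\eqref{m1}\Rightarrow\eqref{m2}$. Take a finitely atomic representing measure $\mu$, and put $\xi_i=\int x^{m_i}d\mu$. For $R\ge\int x^{2k+2}d\mu$ we have $H(\xi,R)\succeq0$. By Theorem \ref{thm:albert}, \eqref{eq:range} holds and $S(\xi,R)\succeq0$. The origin is an interior point of the simplex with vertices $e_0,\dots,e_h$, so $\xi/R$ lies in this simplex for large $R$. As $S$ is affine in $\xi$, the matrix $S(\xi,R)$ is then a convex combination of the $S_j$. Apply Lemma \ref{lem:eig}\eqref{eig1}.

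$\eqref{m2}\Rightarrow\eqref{m4}\Rightarrow\eqref{m3}$. Consider the polynomials $a_0$, $|\det Z_j|^2$, and the coefficients of the characteristic polynomials of $\Sigma_1,\Sigma_2$. There are arbitrarily large $R$ for which all of them take their lexicographic signs on a nonempty open set $U$ of values of $Z$. To see this, choose the variables from last to first, each sufficiently large.

For $Z\in U$ the tensors $\cN=(Z_jZ_j^*)_j$ fill an open set of positive tensors, and the specialized real matrix $\Sigma_e$ has signature $\sig\Sigma_e$. By Hermite's theorem \cite[Section 4.3]{BPR06}, this signature is the sum of the signs of $\lambda^e$ over the distinct real $\cN$-eigenvalues $\lambda$ of $\cS_R$. Thus $\sig\Sigma_2-\sig\Sigma_1$ is twice the number of distinct negative eigenvalues, for every $Z\in U$. Both implications follow.

$\eqref{m3}\Rightarrow\eqref{m1}$. Suppose that \eqref{eq:range} holds, that $R>R_0$, and that $\beta$ has no representing measure. By Lemma \ref{lem:eig}\eqref{eig2}, it suffices to show that every Hermitian tensor near $\cS_R$ is isotropic. Note that $R>0$, since $B\succeq0$ gives $R_0\ge0$.

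Let $V$ be the real span of $x^{2k+2}$ and the $x^a$, $a\in A$. Define $L:V\to\RR$ by $L(x^a)=\beta_a$ and $L(x^{2k+2})=R$. Let $V_+$ be the convex set of monic polynomials of degree $2k+2$ in $V$ that are strictly positive on $\RR$.

\medskip
\noindent\textbf{Claim 1.} There is $p_1\in V_+$ with $L(p_1)<0$.

\smallskip
Otherwise, adding small multiples of $1+x^{2k+2}$ shows that $L$ is nonnegative on all nonnegative polynomials in $V$. Every polynomial of degree at most $2k+2$ is dominated by a multiple of $1+x^{2k+2}\in V$. By the M.~Riesz extension theorem, $L$ extends to all polynomials of degree at most $2k+2$ so as to be nonnegative on the nonnegative ones. The Hankel matrix of the extension is psd, and Theorem \ref{thm:CF}\eqref{CF1} gives a representing measure for $\beta$. This contradiction proves Claim 1.

\medskip
Let $p_0=x^{2k+2}+\eta$ with $\eta>0$ small, and let $p_\theta=(1-\theta)p_0+\theta p_1\in V_+$ for $0\le\theta\le1$. Write $p_\theta=f_\theta\bar f_\theta$, where $f_\theta$ is monic and has all its zeros in the open upper half-plane. Then $f_\theta$ depends continuously on $\theta$. Let $u_\theta\in\CC^J$ consist of the coefficients of $f_\theta$ indexed by $J$. Its last coordinate is $1$.

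As $\eta\to0$ we have $f_0\to x^{k+1}$, so $u_0^*S_0u_0\to R-R_0$. For small $\eta$ we therefore get, using \eqref{eq:dominate},
\begin{equation}\label{eq:signs}
u_0^*S_0u_0>0,\qquad u_1^*S_0u_1\le f_1^*H(Re_0,R)f_1=L(p_1)<0.
\end{equation}
For a Hermitian tensor $\cM$ define $Q_\cM:\CC^J\to\RR^h$ by $Q_\cM(u)=\big(u^*(M_j-M_0)u\big)_{j=1}^h$.

\medskip
\noindent\textbf{Claim 2.} For every $\theta$, the map $Q_{\cS_R}$ vanishes at $u_\theta$ and is a submersion there.

\smallskip
For a real polynomial $p$, let $\pi(p)\in\RR^h$ be the vector of its coefficients at $x^{m_1},\dots,x^{m_h}$. Since $H(Re_j,R)-H(Re_0,R)=0\oplus(S_j-S_0)$, every complex polynomial $f$ of degree at most $k+1$ with $J$-part $u$ satisfies
\[
Q_{\cS_R}(u)=\big(R\,\langle e_j-e_0,\pi(f\bar f)\rangle\big)_{j=1}^h.
\]
This vanishes for $f=f_\theta$, because $\pi(p_\theta)=0$.

The vectors $e_j-e_0$ are linearly independent and $\pi$ is onto. So it remains to show that $f\mapsto f\bar f$ is a submersion at $f_\theta$ onto the real polynomials of degree at most $2k+2$. Its differential $w\mapsto f_\theta\bar w+\bar f_\theta w$ goes from a real space of dimension $2k+4$ to one of dimension $2k+3$. As $f_\theta$ and $\bar f_\theta$ are coprime, the kernel consists of the purely imaginary multiples of $f_\theta$. Hence the differential is onto, which proves Claim 2.

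\medskip
Let $K_\theta$ be a right inverse of the differential of $Q_{\cS_R}$ at $u_\theta$, depending continuously on $\theta$. The equation $Q_\cM(u_\theta+K_\theta y)=0$ holds for $\cM=\cS_R$, $y=0$, and its derivative in $y\in\RR^h$ is the identity there. By the implicit function theorem and compactness of $[0,1]$, it has a continuous solution $y(\theta,\cM)$ for all $\theta$ and all Hermitian $\cM$ near $\cS_R$, with $y(\theta,\cS_R)=0$.

Put $\tilde u_\theta=u_\theta+K_\theta y(\theta,\cM)$. For $\cM$ close to $\cS_R$ these vectors are nonzero, and by \eqref{eq:signs} the function $\theta\mapsto\tilde u_\theta^*M_0\tilde u_\theta$ changes sign. At a zero of this function, $\tilde u_\theta^*M_j\tilde u_\theta=0$ for all $j$. Thus $\cM$ is isotropic.
\end{proof}

\begin{corollary}\label{cor:curves}
Let $a,b\in\NN$ be coprime and $m\in\NN$. A real sequence $(\beta_{i,j})_{i+j\le m}$ has a representing measure supported on $y^a=x^b$ if and only if $\beta_{i,j}$ depends only on $ai+bj$ and the sequence with gaps $\widetilde\beta_{ai+bj}:=\beta_{i,j}$ satisfies condition \eqref{m4} of Theorem \ref{thm:main}.
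\end{corollary}

\begin{proof}
One of $a,b$ is odd, so $t\mapsto(t^a,t^b)$ is a homeomorphism of $\RR$ onto the curve. It pulls $x^iy^j$ back to $t^{ai+bj}$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item In an example one can fix a single numerical $\cN$ and keep only $R$ as a parameter. If there is no negative eigenvalue for some $R>R_0$, then a measure exists. If there is a simple negative eigenvalue for arbitrarily large $R$, then none exists, by Lemma \ref{lem:eig}\eqref{eig1}. For generic $\cN$ one of these cases occurs, because a generic line through a given point meets a reduced hypersurface transversally away from that point.
\item The theorem also produces a measure. Fill one gap with a parameter $t$ and take $I=\emptyset$. Condition \eqref{m4} then depends on the signs of finitely many polynomials in $t$, so their real roots locate all admissible values of $t$. Fill the gaps one at a time in this way, and apply Theorem \ref{thm:CF}.
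\item With $I=\emptyset$, the proof works for a functional given on any space of polynomials of degree at most $2k$ that contains $1$. One lets $\xi$ be affine coordinates on its extensions to degree $2k+1$. So the criterion also applies to every curve $y=q(x)$.
\end{enumerate}
\end{remark}

\section{Truncated Hamburger moment problem of degree $2k$ with gaps $\{2k-5,2k-2,2k-1\}$ and $\{1,2,5\}$}\label{S4}

\subsection{A polynomial of degree eight}
Let $k\ge3$, and let $\gamma$ be a sequence of degree $2k$ with gaps $\{2k-5,2k-2,2k-1\}$. Write $\gamma'$ for its known terms other than $\gamma_{2k}$. Setting $\gamma_{2k-5}=t$, put
\[
H(t)=(\gamma_{i+j})_{i,j=0}^{k-2}=
\begin{pmatrix}B&a&b\\a^T&\gamma_{2k-6}&t\\b^T&t&\gamma_{2k-4}\end{pmatrix},
\qquad s(t)=(\gamma_{k-1},\dots,\gamma_{2k-3})^T.
\]
If $\gamma'$ has a representing measure, then
\begin{equation}\label{eq:ppsd}
\begin{pmatrix}B&a\\a^T&\gamma_{2k-6}\end{pmatrix}\succeq0
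\qquad\text{and}\qquad
\begin{pmatrix}B&b\\b^T&\gamma_{2k-4}\end{pmatrix}\succeq0.
\end{equation}
Assume \eqref{eq:ppsd}. As in \cite{Zal21}, Theorem \ref{thm:albert} shows that $H(t)\succeq0$ exactly for $t\in[t_-,t_+]$, where
\[
t_\pm=a^TB^+b\pm\sqrt{(\gamma_{2k-6}-a^TB^+a)(\gamma_{2k-4}-b^TB^+b)}.
\]
The matrices $H(t_\pm)$ are singular. If $B$ is singular, then $t_-=t_+$. Indeed, by Theorem \ref{thm:CF}\eqref{CF1} and \eqref{CF3}, each $t\in[t_-,t_+]$ is then the $(2k-5)$-th moment of the unique measure representing the entries of $B$. Consequently, if $t_-<t_+$, then $H(t)\succ0$ on $(t_-,t_+)$ and
\[
\Delta(t):=\det H(t)=\det B\cdot(t-t_-)(t_+-t),
\]
with $\det B=1$ for $k=3$.

Define an interval $\cJ\subseteq[t_-,t_+]$ and measures $\mu_t$, $t\in\cJ$, as follows.
\begin{itemize}
\item Every $t\in(t_-,t_+)$ belongs to $\cJ$, and $\mu_t$ is the $(k-1)$-atomic measure for $(\gamma_0,\dots,\gamma_{2k-3})$ from Theorem \ref{thm:CF}\eqref{CF2}.
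\item An endpoint $t=t_\pm$ belongs to $\cJ$ if the measure for $(\gamma_0,\dots,\gamma_{2k-4})$ from Theorem \ref{thm:CF}\eqref{CF3} exists and its next moment is $\gamma_{2k-3}$. This measure is $\mu_t$.
\end{itemize}
Each $\mu_t$ represents $\gamma'$. Put $\phi(t)=\int x^{2k}d\mu_t$. On $(t_-,t_+)$ one computes $\phi(t)$ by three steps of the recursion satisfied by the moments $c_m$ of $\mu_t$:
\begin{equation}\label{eq:rec}
c_m=\sum_{i=1}^{k-1}\varphi_i(t)c_{m-i},\qquad(\varphi_{k-1}(t),\dots,\varphi_1(t))^T=H(t)^{-1}s(t).
\end{equation}
On that interval define
\[
\Phi(t)=\Delta(t)^3\big(\gamma_{2k}-\phi(t)\big).
\]

\begin{proposition}\label{prop:octic}
Assume \eqref{eq:ppsd} and $t_-<t_+$.
\begin{enumerate}
\item\label{o1} $\Phi$ is a polynomial of degree at most $8$.
\item\label{o2} Among the measures representing $\gamma'$, the $2k$-th moment attains a minimum $\tau$, and every minimizer is one of the $\mu_t$, $t\in\cJ$.
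\item\label{o3} If $\gamma_{2k}>\tau$, then the gaps of $\gamma$ can be filled so that $H_\gamma\succ0$.
\item\label{o4} $\phi$ is continuous on $\cJ$, and $\phi(\cJ)=[\tau,\infty)$. In particular, $\Phi\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{o1} By Cramer's rule, $\pm\Delta\varphi_i$ is the maximal minor of $(H(t)\ \ s(t))$ that omits the $(i+1)$-th column from the right. The entry $t$ occurs only in the last three columns, and at most once in each. So, as $t\to\infty$, the rational functions $\varphi_1,\varphi_2$ are $O(1)$ and the other $\varphi_i$ are $O(t)$. For $m\le2k$, the terms of \eqref{eq:rec} with $i\ge3$ involve only $c_0,\dots,c_{2k-3}$, which are $O(t)$. Hence $c_{2k-2}$, $c_{2k-1}$ and $c_{2k}$ are $O(t^2)$. They become polynomials after multiplication by $\Delta$, $\Delta^2$ and $\Delta^3$, respectively.

\eqref{o2} Let $\cK$ be the convex set of psd Hankel matrices of size $k+1$ that agree with $\gamma'$. By Theorem \ref{thm:CF}\eqref{CF1}, the last entry has compact sublevel sets on $\cK$, so it attains a minimum $\tau$. By the same result and minimality, a minimizing matrix is the Hankel matrix of a measure.

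The set $\cK$ contains a pd matrix: take $t\in(t_-,t_+)$ and choose the two remaining diagonal entries large, one after the other. Semidefinite duality under this Slater condition gives a nonnegative monic polynomial $p$ of degree $2k$, with zero coefficients at the three gaps, such that
\[
\int p\,d\mu=\int x^{2k}d\mu-\tau
\]
for every $\mu$ representing $\gamma'$.

The coefficients of $p$ at $x^{2k-1}$ and $x^{2k-2}$ vanish, so the squares of its complex zeros sum to $0$. Therefore $p$ cannot have $k$ distinct real double zeros. A minimizer is supported on the real zeros of $p$, so it has at most $k-1$ atoms. By the uniqueness statements in Theorem \ref{thm:CF}, it equals $\mu_t$, where $t$ is its $(2k-5)$-th moment.

\eqref{o3} Convex combinations of a minimizing matrix with a pd element of $\cK$ give pd matrices whose last entry is arbitrarily close to $\tau$. Increase that entry to $\gamma_{2k}$.

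\eqref{o4} Continuity needs proof only at an endpoint $t_0\in\cJ$. The Hankel matrices of $\mu_{t_0}$ are psd, so $s(t_0)=H(t_0)w$ for some $w$. The vector
\[
H(t)^{-1}s(t)=w+H(t)^{-1}\big(s(t)-H(t)w\big)
\]
stays bounded as $t\to t_0$, because $t_0$ is a simple zero of $\Delta$. So the atoms of $\mu_t$ stay bounded. Every weak limit point of $\mu_t$ represents the entries of $H(t_0)$, and hence equals $\mu_{t_0}$. Thus $\phi(t)\to\phi(t_0)$.

It remains to show that $\phi$ is unbounded. If it were bounded, compactness would give elements of $\cK$ with $t=t_-$ and with $t=t_+$. By Theorem \ref{thm:CF}\eqref{CF1}, both endpoints would belong to $\cJ$. The measures $\mu_{t_\pm}$ have at most $k-2$ atoms each. Choose a polynomial
\[
\omega=x^{2k-4}+\omega_1x^{2k-5}+\omega_2x^{2k-6}+\cdots
\]
with distinct real zeros that include all these atoms. Up to degree $2k-3$, the only nonzero moment of $\mu_{t_+}-\mu_{t_-}$ is the one of degree $2k-5$. Integrating $\omega$ and $x\omega$ gives $\omega_1=\omega_2=0$. Then the squares of $2k-4\ge2$ distinct real numbers sum to $0$, a contradiction.
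\end{proof}

\subsection{The two solutions}

\begin{theorem}\label{thm:top}
Let $k\ge3$ and let $\gamma$ be a real sequence of degree $2k$ with gaps $\{2k-5,2k-2,2k-1\}$. Then $\gamma$ has a representing measure if and only if \eqref{eq:ppsd} and one of the following conditions hold:
\begin{enumerate}
\item[(a)] $t_-<t_+$, and $\Phi$ has a root $t\in(t_-,t_+)$;
\item[(b)] some $t\in\{t_-,t_+\}\cap\cJ$ satisfies $\phi(t)=\gamma_{2k}$.
\end{enumerate}
Moreover, the measures $\mu_t$ with $t$ as in {\rm(a)} or {\rm(b)} are exactly the representing measures with at most $k-1$ atoms.
\end{theorem}

\begin{proof}
Conditions (a) and (b) together describe the $t\in\cJ$ with $\phi(t)=\gamma_{2k}$, and for such $t$ the measure $\mu_t$ represents $\gamma$. Conversely, let $\mu$ represent $\gamma$. Then \eqref{eq:ppsd} holds. If $t_-=t_+$, then $\mu=\mu_{t_-}$ and (b) holds. Otherwise $\gamma_{2k}\in[\tau,\infty)=\phi(\cJ)$ by Proposition \ref{prop:octic}. The last assertion follows from the uniqueness statements in Theorem \ref{thm:CF}.
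\end{proof}

\begin{theorem}\label{thm:bottom}
Let $k\ge3$ and let $\beta$ be a real sequence of degree $2k$ with gaps $\{1,2,5\}$. Apply the notation above to $\gamma_i=\beta_{2k-i}$. Then $\beta$ has a representing measure if and only if \eqref{eq:ppsd} and one of the following conditions hold:
\begin{enumerate}
\item[(a)] $t_-<t_+$, and $\Phi$ takes a positive value on $(t_-,t_+)$;
\item[(b)] $\phi(t)\le\beta_0$ and $\mu_t(\{0\})=0$ for one of the finitely many $t\in\cJ$ that equal $t_\pm$ or are roots of $\Phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
To a measure $c\delta_0+\sum w_i\delta_{z_i}$ with $z_i\ne0$, associate $\mu=\sum w_iz_i^{2k}\delta_{1/z_i}$. By Richter's theorem, $\beta$ has a representing measure if and only if $\gamma'$ has a finitely atomic representing measure $\mu$ with
\begin{equation}\label{eq:rev}
\mu(\{0\})=0\qquad\text{and}\qquad\int x^{2k}d\mu\le\beta_0=\gamma_{2k}.
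\end{equation}
So (b) is sufficient. If (a) holds, then $\gamma_{2k}>\tau$, and Proposition \ref{prop:octic}\eqref{o3} gives a pd completion of $H_\gamma$. Reversing its rows and columns gives a pd completion of $H_\beta$, and Theorem \ref{thm:CF}\eqref{CF2} applies.

Conversely, let $\mu$ represent $\gamma'$ and satisfy \eqref{eq:rev}. Then \eqref{eq:ppsd} holds. If $t_-=t_+$, then $\mu=\mu_{t_-}$ and (b) holds. Suppose that $t_-<t_+$ and that (a) fails. Then $\phi\ge\beta_0$ on $\cJ$ by continuity, so $\tau\ge\beta_0$. Hence $\mu$ is a minimizer. By Proposition \ref{prop:octic}\eqref{o2}, $\mu=\mu_t$ with $\phi(t)=\beta_0$, which gives (b).
\end{proof}

\begin{corollary}\label{cor:quartic}
Let $n\ge1$, $k=4n$, and let $(\beta_{i,j})_{i+j\le2n}$ be a real sequence.
\begin{enumerate}
\item It has a representing measure on $y=x^4$ if and only if $\gamma_{i+4j}:=\beta_{i,j}$ is well defined and satisfies the conditions of Theorem \ref{thm:top}. In that case $4n-1$ atoms suffice.
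\item It has a representing measure on $y^3=x^4$ if and only if $\widetilde\beta_{3i+4j}:=\beta_{i,j}$ is well defined and satisfies the conditions of Theorem \ref{thm:bottom}.
\end{enumerate}
\end{corollary}

\begin{proof}
The numbers $3i+4j$ with $i+j\le2n$ form the set $\{0,\dots,8n\}\setminus\{1,2,5\}$. So do the numbers $8n-(i+4j)=3i+4(2n-i-j)$. Now argue as in Corollary \ref{cor:curves}.
\end{proof}

\begin{example}
On $y=x^4$ take $n=1$, $\beta_{0,0}=\beta_{2,0}=1$, $\beta_{1,0}=\beta_{1,1}=0$, $\beta_{0,1}=2$ and $\beta_{0,2}=c$. Then $(\gamma_0,\dots,\gamma_5)=(1,0,1,t,2,0)$, $\Delta=1-t^2$, $\cJ=(-1,1)$, and
\[
\Phi(t)=c(1-t^2)^3-(8+20t^2+72t^4-20t^6+t^8).
\]
So the degree $8$ is attained. A representing measure exists exactly when $c\ge8$, although the bivariate moment matrix is pd for all $c>4$.
\end{example}

\section{The least degree of a solution}\label{S5}

For a finite index set $A$ containing $0$, let $\delta(A)$ be the least integer with the following property: the signs of finitely many real polynomials of degree at most $\delta(A)$ in $\beta\in\RR^A$ determine whether $\beta$ has a representing measure. By Corollary \ref{cor:curves}, the TMP of degree $2n$ on $y=x^d$ corresponds to the set
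\[
A(d,n)=\{i+dj: i,j\ge0,\ i+j\le2n\}.
\]

\begin{theorem}\label{thm:degree}
There are absolute constants $c_1,c_2>0$ with the following properties.
\begin{enumerate}
\item\label{d1} For $2\le g\le k$,
\[
(2k/g)^{c_1g}\le\max_{|G|=g}\delta\big(\{0,\dots,2k\}\setminus G\big)\le(2k/g)^{c_2g}.
\]
\item\label{d2} For $n\ge d\ge3$,
\[
n\,2^{c_1d^2}\le\delta\big(A(d,n)\big)\le n\,2^{c_2d^2}.
\]
\end{enumerate}
The criterion of Theorem \ref{thm:main} achieves both upper bounds.
\end{theorem}

\subsection{Walls of the moment cone}
In this subsection every index set has minimum $0$ and a positive even maximum. Let $P_A$ be the cone of nonnegative polynomials with exponents in $A$. It has the interior point $1+x^{\max A}$. Its dual cone $\Gamma_A\subset\RR^A$ is the closure of the convex cone of sequences that have a representing measure. The cone $\Gamma_A$ is semialgebraic, has interior points and contains no line.

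The complex Zariski closure of $\partial\Gamma_A$ is a hypersurface (see \cite{Sin}). We call the irreducible equations of its components the \textbf{walls} of $A$. If the signs of some nonzero polynomials decide solvability, then one of them vanishes at each point of $\partial\Gamma_A$. So each wall $F$ divides one of them, and
\begin{equation}\label{eq:wall}
\delta(A)\ge\deg F.
\end{equation}

Call a boundary point \emph{general} if it is a smooth point of this hypersurface. General points are dense in $\partial\Gamma_A$ and Zariski dense in each component. At a general point of $\{F=0\}$, the supporting polynomial $p\in P_A$ is proportional to $\nabla F$. Thus $F$ involves $\beta_a$ if and only if $p_a\ne0$ generically on that component.

A closed convex set with interior points is cut out by its supporting half-spaces at any dense set of boundary points. Hence these polynomials $p$ generate $P_A$ as a closed convex cone. In particular, each coordinate occurs in some wall. Let $\kappa(A)$ be the largest degree in $\beta_0$ of a wall that involves the last moment $\beta_{\max A}$.

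The first lemma treats one block of gaps of even length. Its last step is a form of the contact argument used for secant varieties in \cite{CC02}.

\begin{lemma}\label{lem:block}
For $r,j\ge1$ let $A_{r,j}=\{0,\dots,r\}\cup\{r+2j+1,\dots,2r+2j\}$. Then $\kappa(A_{r,j})\ge\binom{r+2j}{r}$.
\end{lemma}

\begin{proof}
Write $A=A_{r,j}$. It has $2r+1$ elements, which alternate in parity. Let $p$ be a real polynomial with exponents in $A$. Two consecutive nonzero terms of $p$ contribute one sign change to $p(x)$ and $p(-x)$ together if their exponents have opposite parity, and at most two otherwise. By Descartes' rule, the number of nonzero real zeros of $p$, with multiplicity, is at most the number of steps in $A$ between its first and last term.

Given distinct $z_1,\dots,z_r>0$, there is $p\ne0$ with double zeros at these points. By the bound above, its constant and top coefficients are nonzero, it is unique up to a scalar, and it does not change sign. Hence the sequences
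\begin{equation}\label{eq:sums}
\beta_a=\sum_{i=1}^rw_iz_i^a
\end{equation}
with $w_i,z_i>0$ form a subset of $\partial\Gamma_A$ of dimension $2r$ with normal $p$. They determine a wall $F$ that involves the first and the last moment and vanishes on \eqref{eq:sums} for all complex $w_i,z_i$.

Let $Y\subset\CC^{2r+2j}$ be the closure of the set of sequences \eqref{eq:sums} with $a=1,\dots,2r+2j$. It is the cone over the $r$-th secant variety of a rational normal curve, and it has dimension $2r$ and degree $\binom{r+2j}{r}$ \cite[Section 1.3]{IK99}. Each point of $Y$ satisfies a nontrivial recursion $\sum_{i=0}^rc_i\beta_{m+i}=0$ for $1\le m\le r+2j$.

No nonzero point of $Y$ has its first $r$ and last $r$ coordinates equal to zero. Indeed, aligning the last nonzero $c_i$ with its first nonzero coordinate would violate the recursion. So the projection of $Y$ to the $2r$ coordinates in $A\setminus\{0\}$ is finite of degree $\binom{r+2j}{r}$.

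Over a small generic ball in $\CC^{2r}$ we thus get $\binom{r+2j}{r}$ different holomorphic branches of decompositions \eqref{eq:sums}. Each has distinct nonzero nodes $z_i$ and nonzero weights $w_i$, and these are local coordinates on the ball. Each branch gives a root $b(\beta)=\sum w_i$ of $F$ as a polynomial in $\beta_0$. It suffices to show that different branches give different functions $b$.

Suppose two branches give the same $b$, and put $p_\beta(x)=1-\sum_{a\in A\setminus\{0\}}(\partial b/\partial\beta_a)x^a$. Differentiating $b=\sum w_i$ with respect to $w_i$ and $z_i$ shows that $p_\beta$ has double zeros at the nodes of both branches. Differentiating $p_\beta(z_i(\beta))=0$ then shows that all $\partial p_\beta/\partial\beta_a$ vanish at these nodes.

The map $\beta\mapsto p_\beta$ has generic rank at least $r$, since $r$ zeros of $p_\beta$ vary freely. As $p_\beta(0)=1$, the polynomial $p_\beta$ and these derivatives span a space of dimension at least $r+1$. But $A\supseteq\{0,\dots,r\}$, so the polynomials with exponents in $A$ vanishing at $r+1$ distinct points form a space of dimension $r$. Hence the two branches have the same nodes. By Vandermonde's determinant they have the same weights.
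\end{proof}

The second lemma shows that degrees multiply when index sets are joined. For $e=\max A_1$ put $A_1*A_2=A_1\cup(e+A_2)$. Write points of $\RR^{A_1}$, $\RR^{A_2}$ and $\RR^{A_1*A_2}$ as $(y,u)$, $(v,z)$ and $(y,s,z)$. Here $u$ is the last coordinate, $v$ is the first, and $s$ has index $e$.

\begin{lemma}\label{lem:glue}
Let $F_1(y,u)$ be a wall of $A_1$ that involves $u$, and let $F_2(v,z)$ be a wall of $A_2$ of degree $m\ge1$ in $v$. Then $A=A_1*A_2$ has a wall $F$ with
\[
\deg F\ge m\deg F_1\qquad\text{and}\qquad\deg_{y_0}F\ge m\deg_{y_0}F_1.
\]
\end{lemma}

\begin{proof}
For $p\in\RR^A$ and $\eps>0$ put
\[
p^-=\sum_{a\le e}p_ax^a,\qquad p^+=\sum_{a\ge e}p_ax^{a-e},\qquad p^\eps=\sum_ap_a\eps^{\max(a-e,0)}x^a.
\]
Let $P^\eps=\{p:p^\eps\ge0\}$ and $P^0=\{p:p^-\ge0,\ p^+\ge0\}$, with dual cones $\Gamma^\eps$ and $\Gamma^0$. Then $\Gamma^\eps=\Lambda_\eps\Gamma_A$, where $\Lambda_\eps=\operatorname{diag}(\eps^{\max(a-e,0)})$.

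\medskip
\noindent\textbf{Claim.} Every point of $\partial\Gamma^0$ is a limit of points of $\partial\Gamma^\eps$ as $\eps\to0$.

\smallskip
We have $p^\eps(x)\to p^-(x)$ and $\eps^ep^\eps(x/\eps)\to x^ep^+(x)$, locally uniformly in $p$. So limits of elements of $P^\eps$ lie in $P^0$. By compactness of the unit sphere, each interior point of $\Gamma^0$ lies in $\Gamma^\eps$ for small $\eps$.

If $\beta\notin\Gamma^0$, choose $p\in P^0$ with $\langle p,\beta\rangle<0$. After adding a small multiple of $1+x^e+x^{\max A}$, we may assume that $p^-\ge c(1+x^e)$ and $p^+\ge c$ for some $c>0$. Now
\[
p^\eps(x)=\begin{cases}
p^-(x)+O(\eps^{1/2})\,x^e,&|x|\le\eps^{-1/2},\\
x^e\big(p^+(\eps x)+O(\eps^{1/2})\big),&|x|\ge\eps^{-1/2}.
\end{cases}
\]
So $p\in P^\eps$ and $\beta\notin\Gamma^\eps$ for small $\eps$. Every ball around a point of $\partial\Gamma^0$ contains points of both kinds, which proves the Claim.

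\medskip
For a wall $F$ of $A$, a suitable power of $\eps$ times $F\circ\Lambda_\eps^{-1}$ converges to a nonzero polynomial $F^0$, which is a sum of some of the terms of $F$. By the Claim, the product of all these $F^0$ vanishes on $\partial\Gamma^0$.

Take general boundary points $(y,u)$ on $\{F_1=0\}$ and $(v,z)$ on $\{F_2=0\}$ at which $\partial_uF_1$ and $\partial_vF_2$ do not vanish. Their supporting polynomials have positive top and constant coefficient, respectively. After scaling they are $p^-$ and $p^+$ for some $p\in P^0$. The point $(y,u+v,z)$ lies in $\Gamma^0$ and is annihilated by $p$, so it lies in $\partial\Gamma^0$.

Such pairs are Zariski dense in the irreducible variety $\{F_1=0\}\times\{F_2=0\}$. Hence, for one wall $F$, the polynomial $F^0(y,u+v,z)$ vanishes on this variety. Fix a generic $z$, and let $v_1,\dots,v_m$ be the distinct roots of $F_2(\cdot,z)$. The nonzero polynomial $F^0(y,s,z)$ in $(y,s)$ is divisible by each $F_1(y,s-v_i)$. These factors are irreducible, and they are pairwise nonproportional because $F_1$ involves $u$. Both inequalities follow.
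\end{proof}

Blocks of odd length will be used only as connecting pieces.

\begin{lemma}\label{lem:odd}
If $A=\{0,1,2l+1,2l+2\}$ or $A=\{0,2l,2l+1,2l+2\}$ with $l\ge1$, then $\kappa(A)\ge1$.
\end{lemma}

\begin{proof}
Otherwise $P_A$ is generated by nonnegative polynomials whose constant or top coefficient is zero. In both cases, such a polynomial has a nonnegative coefficient at the second element of $A$. This cannot hold on all of $P_A$, since $1+x^{2l+2}$ is an interior point.
\end{proof}

\subsection{Proof of Theorem \ref{thm:degree}}
The power sum $\sigma_l$ is homogeneous of degree $l$ in the entries of $\cS_R$. So the coefficients of the characteristic polynomials of $\Sigma_1$ and $\Sigma_2$ have degree at most $D(D+1)$ in these entries.

\medskip
\noindent\emph{Part \eqref{d1}.} Take $I=\emptyset$, so that $h=g+1$ and $\nu=k+1$. Then $\delta(A)\le D(D+1)$, and \eqref{eq:D} gives the upper bound.

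For the lower bound, take $A_{r,j}$ with $r=k-j$ if $g=2j$. Take $A_{r,j}*\{0,2\}$ with $r=k-j-1$ if $g=2j+1$. In both cases $r\ge k/3$ and $2g/3\le2j\le g$. By \eqref{eq:wall} and Lemmas \ref{lem:block} and \ref{lem:glue},
\[
\delta\ge\binom{r+2j}{2j}\ge\Big(1+\frac r{2j}\Big)^{2j}\ge\Big(1+\frac k{3g}\Big)^{2g/3}\ge(2k/g)^{c_1g}.
\]

\medskip
\noindent\emph{Part \eqref{d2}.} Put $A=A(d,n)$, $k=dn$ and $g=(d-1)(d-2)/2$. The set $2k-A$ is the union of the integer intervals $[m(d-1),md]$ for $0\le m\le2n$. So $A$ begins with $\{0,\dots,2k-2g\}$. This is followed, for $\ell=1,\dots,d-2$ in turn, by a block of $\ell$ gaps and a run of $d-1-\ell$ elements.

For the upper bound take $I=\{0,\dots,k-2g-1\}$. Then $h=g+1$ and $\nu=2g+1$, so $D=2^{O(d^2)}$ by \eqref{eq:D}. The signs of the minors of $(B\ \ C)$ decide \eqref{eq:range}. When it holds, they also identify a pd principal submatrix $B'$ of $B$ of size $\Rank B$, and $C^TB^+C=C'^TB'^{-1}C'$ for the corresponding rows $C'$ of $C$. The entries of $(\det B')\cS_R$ are polynomials of degree at most $k+2$ in $\beta$. Multiplying $\cS_R$ by a positive number does not change the two signatures. Hence $\delta(A)\le(k+2)D(D+1)\le n\,2^{c_2d^2}$.

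For the lower bound write $A=\{0,\dots,2k-2g\}*A'$. The wall of an interval without gaps is its Hankel determinant. For this interval it has degree $k-g+1>3n/2$. By Lemma \ref{lem:glue}, $\delta(A)\ge\frac32nm$ whenever $A'$ has a wall of degree $m\ge1$ in its first moment. This settles bounded $d$, after decreasing $c_1$. So let $d$ be large.

We enclose each block of length $\ell\le d/2$ in a segment of $A'$ with even endpoints.
\begin{itemize}
\item If $\ell$ is even, use a translate of $A_{r,\ell/2}$. Choose $r\in\{\lfloor d/10\rfloor,\lfloor d/10\rfloor+1\}$ so that its first element is even.
\item If $\ell$ is odd, the two neighbours $e<e'$ of the block have equal parity. Use $\{e-1,e,e',e'+1\}$ if they are odd, and $\{e,e',e'+1,e'+2\}$ if they are even. For $\ell=1$ the second case applies, with $e=0$.
\end{itemize}
The run after each of these blocks has at least $d/2-1$ elements, so the segments are disjoint. Between them lie intervals without gaps and with even endpoints, for which $\kappa=1$. Thus $A'=A_1*\dots*A_s$, where $A_1,\dots,A_{s-1}$ are translates of these segments and intervals, and $A_s$ is the remainder.

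By Lemmas \ref{lem:block} and \ref{lem:odd}, $\kappa(A_i)\ge1$ for $i<s$. Start with any wall of $A_s$ that involves its first moment, and apply Lemma \ref{lem:glue} from right to left. This gives a wall of $A'$ with
\[
m\ge\kappa(A_1)\cdots\kappa(A_{s-1}).
\]
Each even $\ell\in[d/4,d/2]$ contributes a factor of at least $\binom{r+\ell}{r}\ge2^{\lfloor d/10\rfloor}$, and there are at least $d/8-1$ such $\ell$. Hence $m\ge2^{c_1d^2}$. \qed

\begin{thebibliography}{HNS16}

\bibitem[Alb69]{Alb69} A. Albert, \emph{Conditions for positive and nonnegative definiteness in terms of pseudoinverses}, SIAM J. Appl. Math. 17 (1969), 434--440.

\bibitem[AS]{AS} G. Averkov, C. Scheiderer, \emph{Convex hulls of monomial curves, and a sparse positivstellensatz}, arXiv:2303.03826.

\bibitem[BPR06]{BPR06} S. Basu, R. Pollack, M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

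\bibitem[CC02]{CC02} L. Chiantini, C. Ciliberto, \emph{Weakly defective varieties}, Trans. Amer. Math. Soc. 354 (2002), 151--178.

\bibitem[CF91]{CF91} R. Curto, L. Fialkow, \emph{Recursiveness, positivity, and truncated moment problems}, Houston J. Math. 17 (1991), 603--635.

\bibitem[CF08]{CF08} R. Curto, L. Fialkow, \emph{An analogue of the Riesz--Haviland theorem for the truncated moment problem}, J. Funct. Anal. 255 (2008), 2709--2731.

\bibitem[dD]{dD} P. J. di Dio, \emph{The early history of moment problems and non-negative polynomials with gaps}, arXiv:2309.03864.

\bibitem[Fia11]{Fia11} L. Fialkow, \emph{Solution of the truncated moment problem with variety $y=x^3$}, Trans. Amer. Math. Soc. 363 (2011), 3133--3165.

\bibitem[FZ]{FZ} L. Fialkow, A. Zalar, \emph{A core variety approach to the pure $Y=X^d$ truncated moment problem: Part 1}, arXiv:2508.10375.

\bibitem[GKZ94]{GKZ94} I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

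\bibitem[HNS16]{HNS16} D. Henrion, S. Naldi, M. Safey El Din, \emph{Exact algorithms for linear matrix inequalities}, SIAM J. Optim. 26 (2016), 2512--2539.

\bibitem[IK99]{IK99} A. Iarrobino, V. Kanev, \emph{Power Sums, Gorenstein Algebras, and Determinantal Loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem[NZZ]{NZZ} R. Nailwal, A. Zalar, I. Zobovi\v c, \emph{Truncated moment problems and the extension property on monomial curves}, arXiv:2608.27138.

\bibitem[Nie12]{Nie12} J. Nie, \emph{Discriminants and nonnegative polynomials}, J. Symbolic Comput. 47 (2012), 167--191.

\bibitem[PK97]{PK97} L. Porkolab, L. Khachiyan, \emph{On the complexity of semidefinite programs}, J. Global Optim. 10 (1997), 351--365.

\bibitem[RS]{RS} K. Ranestad, B. Sturmfels, \emph{The convex hull of a variety}, arXiv:1004.3018.

\bibitem[Sch17]{Sch17} K. Schm\"udgen, \emph{The Moment Problem}, Grad. Texts in Math. 277, Springer, 2017.

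\bibitem[Sin]{Sin} R. Sinn, \emph{The algebraic boundary of $SO(2)$-orbitopes}, arXiv:1108.2992.

\bibitem[Zal21]{Zal21} A. Zalar, \emph{The truncated Hamburger moment problems with gaps in the index set}, Integral Equations Operator Theory 93 (2021); arXiv:2007.11846.

\bibitem[Zal22]{Zal22} A. Zalar, \emph{The truncated moment problem on curves $y=q(x)$ and $yx^\ell=1$}, arXiv:2212.01645.

\end{thebibliography}

\end{document}
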